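# A uniform edge law for the energy front of two joined quantum Ising chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two transverse-field Ising chains, prepared at different temperatures and then coupled, emit an energy front whose edge broadens as $t^{1/3}$. The edge profile is known to be the Airy kernel for a non-critical field and a different function at the critical field $h=1$. We prove that these are two limits of one scaling function, which describes the current uniformly in the field and in both temperatures, zero included. The crossover between them occurs at $|h-1|\sim t^{-2/3}$. A second crossover occurs at temperatures of order $t^{-1/3}$, where the junction contributes at leading order. If one critical chain starts in its ground state, the edge current decays as $t^{-2/3}$ instead of $t^{-1}$, with a profile that we find in closed form. Throughout the critical window we also obtain the fermionic correlations and, for a cold right chain, a Fredholm determinant for the energy statistics.

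## I. Introduction

Isolated integrable chains transport energy ballistically. The standard way to probe this is to prepare two halves of a chain in the state

$$\rho_0=e^{-\beta_lH_l}\otimes e^{-\beta_rH_r}/Z \tag{1}$$

and to connect them at $t=0$. For the transverse-field Ising chain, the resulting steady state is known [2,3]. So are the hydrodynamic profiles [1,4] and the large deviations of the transferred energy [5].

Hydrodynamics fails within a distance $t^{1/3}$ of the light cone, where free fermions generically display the Airy kernel [6–8]. For the Ising chain, Perfetto and Gambassi [1] found two edge laws for the energy current:

$$J_E\propto t^{-1/3}K^A(X)\quad(h\ne1),\qquad J_E\propto(\beta_r-\beta_l)\,t^{-1}K^c(X)\quad(h=1). \tag{2}$$

Here $X$ is a rescaled distance from the edge, $K^A(X)=\mathrm{Ai}'(X)^2-X\,\mathrm{Ai}(X)^2$, and $K^c(X)=2\int_X^\infty K^A$. Kormos [4] independently derived exact double integrals for the correlations and analyzed the edge in both cases. Later work treated the edge by higher-order hydrodynamics [9], and studied the order parameter at a gapped edge [10] and particle counting in the XXZ chain [11]. The low-temperature broadening of critical fronts was determined at the hydrodynamic scale in Ref. [12].

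The two laws in Eq. (2) follow from separate saddle-point expansions at fixed parameters. The first degenerates as $h\to1$, and the second diverges if either temperature vanishes. They therefore leave the neighborhood of the quantum critical point unresolved.

Here we replace them by a single law with a uniform error estimate. Two of its ingredients have appeared elsewhere. The function $\mathcal A$ below is the fundamental solution of the linearized Ostrovsky equation [13]. The profile we obtain when $h=1$ and *both* temperatures vanish was found by Musat, Haas and Jha [14] for a measurement in a critical ground state. To our knowledge, the uniform law, the two crossovers, the profiles with one chain at zero temperature, and the results of Sec. IV are new.

Section II gives an exact representation of the dynamics, derived in Appendix A. Section III states the edge law and its limits, proved in Appendices B and C. Section IV deals with correlations and energy statistics, the latter proved in Appendix D. Section V concludes.

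## II. The joined chain: exact dynamics

We set the exchange coupling to one. The Hamiltonian and the energy current are

$$H=-\frac12\sum_x\left(\sigma^x_x\sigma^x_{x+1}+h\sigma^z_x\right),\qquad j_E(x)=\frac h4\left(\sigma^x_x\sigma^y_{x+1}-\sigma^y_x\sigma^x_{x+1}\right),$$

and $J_E(x,t)$ is the average of $j_E(x)$ at time $t$. Removing the bond $(0,1)$ gives $H_l+H_r$. The thermodynamic limit is taken first, and $\beta=\infty$ denotes the limit of Gibbs states.

Introduce the Majorana operators $a_{2x-1}=\sigma_x^x\prod_{y<x}\sigma^z_y$ and $a_{2x}=\sigma_x^y\prod_{y<x}\sigma^z_y$. Then $H=\frac i2\sum_nw_na_na_{n+1}$, with $w_n=h$ for odd $n$ and $w_n=1$ for even $n$.

Let $\mathsf H$ be the symmetric matrix whose non-zero entries are $\mathsf H_{n,n+1}=\mathsf H_{n+1,n}=w_n$. Let $\mathsf H_l$ and $\mathsf H_r$ be its restrictions to $n\le0$ and $n\ge1$. For $\alpha=l,r$ put $g_\alpha(E)=\tanh(\beta_\alpha E/2)=1-2f_{\beta_\alpha}(E)$, where $f_\beta$ is the Fermi function. The state is Gaussian, with

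$$\langle a_ja_n\rangle_t=\delta_{jn}+i^{n-j}\Gamma_{jn}(t),\qquad \Gamma(t)=e^{-i\mathsf Ht}\left[g_l(\mathsf H_l)\oplus g_r(\mathsf H_r)\right]e^{i\mathsf Ht}. \tag{3}$$

We study the right front and subtract the equilibrium state ahead of it, defining $\Delta=\Gamma(t)-g_r(\mathsf H)$. That state carries no current, so

$$J_E(x,t)=\frac{ih}4\left(\Delta_{2x-1,2x+1}+\Delta_{2x,2x+2}\right). \tag{4}$$

Let $G(z)=(z-\mathsf H)^{-1}$ and $m(z)=[(z-\mathsf H_r)^{-1}]_{11}$. Define

$$L_\alpha(z)=-\frac2{\beta_\alpha}\sum_\omega\frac{m(i\omega)}{i\omega-z},$$

where $\omega$ runs over the odd multiples of $\pi/\beta_\alpha$. For any function $F$, write $\tilde F=F(\tilde z)$ and $F[z,\tilde z]=(F-\tilde F)/(z-\tilde z)$.

For $h\neq1$, $0<\beta_{l,r}<\infty$ and $j,n\ge1$, one has exactly

$$\Delta_{jn}=\oint\!\!\oint\frac{dz\,d\tilde z}{(2\pi i)^2}\,e^{-i(z-\tilde z)t}\,G_{j1}\tilde G_{n1}\,R(z,\tilde z), \tag{5}$$

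$$R=L_l[z,\tilde z]+m\tilde m\,L_r[z,\tilde z]-\frac{m+\tilde m}2(g_l+g_r)[z,\tilde z]-\frac{g+\tilde g}2\,m[z,\tilde z], \tag{6}$$

with $g=g_l-g_r$. Each contour encircles the bands $\pm[|1-h|,1+h]$ counterclockwise and avoids the imaginary axis.

Equation (5) plays the role of the double integrals of Ref. [4], in a form suited to uniform estimates. The last term of $R$ is singular when $z$ and $\tilde z$ pinch a band, and it produces ballistic transport. The other three terms are regular there and describe the junction.

## III. Energy current near the edge

### A. The uniform law

The fastest quasi-particles have velocity $v=\min(1,h)$ and energy $\varepsilon_s=\sqrt{|1-h^2|}$. Define the edge length $\ell=(vt/8)^{1/3}$, the edge energy $\Omega=v/\ell$, and the scaling variables

$$X=\frac{x-vt}\ell,\qquad\mu=\frac{\varepsilon_s^2}{\Omega^2},\qquad b_{l,r}=\beta_{l,r}\,\Omega. \tag{7}$$

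The field and the temperatures enter through

$$S_X(\zeta)=\frac{\zeta^3}3+(X-2\mu)\zeta-\frac{\mu^2}\zeta,\qquad N(\zeta)=\psi\Big(\frac12-\frac{ib_l\zeta}{2\pi}\Big)+\psi\Big(\frac12+\frac{ib_r\zeta}{2\pi}\Big), \tag{8}$$

where $\psi$ is the digamma function. Additive constants in $N$ drop out of all results. For $b=\infty$ we accordingly replace $\psi(\frac12\mp ib\zeta/2\pi)$ by the principal logarithm $\ln(\mp i\zeta)$.

Let $\gamma$ consist of the rays from $\infty e^{5\pi i/6}$ to $0$ and from $0$ to $\infty e^{i\pi/6}$. Define the real functions

$$\mathcal A(X)=\int_\gamma\frac{d\zeta}{2\pi}e^{iS_X(\zeta)},\qquad\mathcal B(X)=\int_\gamma\frac{d\zeta}{2\pi}N(\zeta)e^{iS_X(\zeta)}, \tag{9}$$

$$\mathcal F(X;\mu,b_l,b_r)=\frac1{4\pi}\int_X^\infty dY\,\left[\mathcal A'(Y)\mathcal B(Y)-\mathcal A(Y)\mathcal B'(Y)\right]. \tag{10}$$

**Main result.** *Let $h$ range over a compact subset of $(0,\infty)$, and fix $X_0>0$. There is a function $\epsilon(t)$, tending to $0$ as $t\to\infty$, such that*

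$$\boxed{\ \left|\frac{J_E(x,t)}{\Omega^2}-\mathcal F(X;\mu,b_l,b_r)\right|\le\epsilon(t)\,\Lambda\eta\ } \tag{11}$$

*for all large $t$, all such $h$, all $\beta_l,\beta_r\in[0,\infty]$ and all sites with $|X|\le X_0$. Here*

$$\Lambda=1+\sqrt\mu,\qquad\eta=\min\{1,\Lambda(b_l+b_r)\}.$$

The field and the temperatures may thus depend on $t$ in any way. The proof also gives $|\mathcal F|\le C\Lambda\eta$, and this is the actual order of $\mathcal F$ in the regimes below. Where $\mathcal F$ is much smaller, for example at equal fixed positive temperatures, Eq. (11) gives only an upper bound on the current.

### B. From the Airy kernel to the critical kernel

Fix finite $\beta_l\ne\beta_r$. Then Eq. (11) gives, uniformly in $h$,

$$J_E=\frac{v^2}t\left[\frac{f_{\beta_l}(\varepsilon_s)-f_{\beta_r}(\varepsilon_s)}{\varepsilon_s}\,\mathcal K_\mu(X)+(1+\mu)\,o(1)\right]. \tag{12}$$

At $h=1$ the quotient stands for $(\beta_r-\beta_l)/4$. The crossover function is

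$$\mathcal K_\mu=2\int_X^\infty(\mathcal A'^2-\mathcal A\mathcal A'')=\frac43\left[\mathcal A''^2-2\mathcal A'\mathcal A'''+(X-2\mu)\mathcal A'^2+\frac32\mathcal A\mathcal A'-\mu^2\mathcal A^2\right]. \tag{13}$$

Its two limits reproduce Eq. (2):

$$\mathcal K_0(X)=K^c(X),\qquad\lim_{\mu\to\infty}\frac{\mathcal K_\mu(X)}{8\mu}=\kappa(X)\equiv4^{-1/3}K^A(4^{-1/3}X). \tag{14}$$

Near criticality $\mu\simeq|h-1|\,t^{2/3}/2$. A weakly gapped chain therefore keeps a critical edge until $t\sim|h-1|^{-3/2}$, much longer than the inverse gap.

At $h=1$, Eq. (12) reads $J_E\simeq(\beta_r-\beta_l)K^c/(4t)$, whereas the preprint of Ref. [1] has the prefactor $1/2$. The value $1/4$ can be checked independently. As $X\to-\infty$ one has $K^c\simeq4|X|^{3/2}/(3\pi)$, and $1-x^2/t^2\simeq|X|t^{-2/3}$. This gives $J_E\simeq(\beta_r-\beta_l)(1-x^2/t^2)^{3/2}/(3\pi)$, which is the hydrodynamic result of Ref. [1].

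### C. Low and zero temperatures

For real $\zeta$,

$$N(\zeta)-N(-\zeta)=2\pi i\,[f_{b_l}(\zeta)-f_{b_r}(\zeta)].$$

The odd part of $N$ is thus the occupation difference that drives hydrodynamic transport. The even part comes from the junction terms in Eq. (6). It is negligible for $b_{l,r}\ll1$. In the critical window it contributes at leading order once either temperature is of order $t^{-1/3}$ or lower.

The extreme cases have closed forms. Let $I(X)=\int_X^\infty\mathrm{Ai}$. For $h=1$ and fixed temperatures,

$$\lim_{t\to\infty}t^{2/3}J_E=\frac1{2\pi}\int_X^\infty dY\times\begin{cases}I(2-I),&\beta_l<\infty,\ \beta_r=\infty,\\[2pt]-I^2,&\beta_l=\infty,\ \beta_r<\infty,\\[2pt]2I(1-I),&\beta_l=\beta_r=\infty.\end{cases} \tag{15}$$

In the first two cases the limit does not depend on the non-zero temperature.

Reflection gives $J_E(-x,t;\beta_l,\beta_r)=-J_E(x,t;\beta_r,\beta_l)$. When a hot chain is joined to a ground state, the two edges therefore have different profiles, $\int I(2-I)$ and $\int I^2$, although the hydrodynamic current is even in $x$.

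The third profile is the one found in Ref. [14], where a measurement erases the correlations across a cut.

## IV. Correlations and energy statistics near the edge

In this section $\mu$ stays bounded, and $X_n=(n/2-vt)/\ell$. We denote by $\langle\cdot\rangle_{\beta_r}$ the Gibbs state of the joined chain.

### A. Correlation functions

Uniformly in both temperatures, for bounded $X_j$ and $X_n$,

$$\langle a_ja_n\rangle_t-\langle a_ja_n\rangle_{\beta_r}=\frac{(-1)^{j-n}}\ell\left[\mathsf K(X_j,X_n)+\eta\,o(1)\right], \tag{16}$$

$$\mathsf K(X,Y)=\frac i{2\pi}\int_0^\infty dr\left[\mathcal B(X+r)\mathcal A(Y+r)-\mathcal A(X+r)\mathcal B(Y+r)\right]. \tag{17}$$

Wick's theorem then gives the equal-time edge correlations of any fixed number of fermions.

### B. Energy statistics

Reference [1] raised the question of the energy statistics at the edge as the field becomes critical. For a real, smooth function $\chi$ supported inside a bounded interval $\mathcal I$, consider the rescaled energy in the front,

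$$Q=\ell\sum_n\frac{\chi(X_n)+\chi(X_{n+1})}2\,\frac i2w_na_na_{n+1}.$$

Let $t\to\infty$ while $(\mu,b_l,b_r)$ converges to a point of $[0,\infty)\times[0,\infty]\times(0,\infty]$. This includes a chain at any temperature joined to a critical ground state. There is $\theta_0>0$, depending on $\chi$ and on the limit of $b_r$, such that for real $|\theta|\le\theta_0$

$$\left[\frac{\langle e^{i\theta Q}\rangle_t}{\langle e^{i\theta Q}\rangle_{\beta_r}}\right]^2\longrightarrow\det{}_{L^2(\mathcal I)}\left[1-(U-1)\big(1+\hat f(U-1)\big)^{-1}\mathsf K\right]. \tag{18}$$

Here $\hat p=-i\partial_X$, $\hat f=f_{b_r}(\hat p)$ and $U=e^{i\theta(\chi\hat p+\hat p\chi)/2}$.

## V. Summary and perspectives

We have shown that one function describes the edge of the energy front for all fields and temperatures. It contains both previously known laws and resolves the crossovers at $|h-1|\sim t^{-2/3}$ and $\beta^{-1}\sim t^{-1/3}$.

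Several questions remain. We have not determined the rate at which $\epsilon(t)$ vanishes. Equation (18) is proved only near $\theta=0$, and it concerns the energy present in the front, not a two-time measurement of the transferred energy. Order-parameter correlations involve long Jordan–Wigner strings and need a separate analysis.

## Appendix A. Exact representation

**Resolvents.** Set $y_0=1$ and $y_n=[(z-\mathsf H_r)^{-1}]_{n1}$. This is the decaying solution of $zy_n=w_{n-1}y_{n-1}+w_ny_{n+1}$ for $n\ge1$. By periodicity $y_{n+2}=-\lambda y_n$, with $|\lambda|<1$.

The equations for $n=1,2$ read $zm=1-h\lambda$ and $z/m=1-h/\lambda$. Hence

$$z^2=1+h^2-h(\lambda+\lambda^{-1}),\qquad m+m^{-1}=z+\frac{1-h^2}z. \tag{A1}$$

Write $m(z)=\int d\nu(E)/(z-E)$. By Eq. (A1), $\nu$ has density at most $1/\pi$ on the bands, plus an atom of mass $\max(1-h^2,0)$ at zero. By reflection, $m=[(z-\mathsf H_l)^{-1}]_{00}$ as well.

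Let $\mathsf H_0=\mathsf H_l\oplus\mathsf H_r$, with resolvent $G^0$, and let $V=\mathsf H-\mathsf H_0=|0\rangle\langle1|+|1\rangle\langle0|$. The resolvent identity gives $G_{nj}=G_{n1}G^0_{0j}$ for $j\le0<n$, and in particular $G_{n0}=mG_{n1}$. For $x\geq1$ it also gives

$$G_{11}=\frac1{m^{-1}-m},\qquad G_{2x-1,1}=(-\lambda)^{x-1}G_{11},\qquad G_{2x,1}=\frac{(-\lambda)^x}mG_{11}. \tag{A2}$$

**Proof of Eq. (5).** Since $e^{-i\mathsf Ht}=\oint e^{-izt}G(z)\,dz/2\pi i$, we must evolve the two terms of

$$\Delta(0)=[g(\mathsf H_l)\oplus0]+[g_r(\mathsf H_0)-g_r(\mathsf H)].$$

We use the symmetrically summed expansion $g_\alpha(E)=-(2/\beta_\alpha)\sum_\omega(i\omega-E)^{-1}$. Partial fractions give $\int g_\alpha\,d\nu/(z-E)=g_\alpha m-L_\alpha$. The first term therefore contributes to $R$ the amount

$$\int\frac{g(E)\,d\nu(E)}{(z-E)(\tilde z-E)}=(L_l-L_r-gm)[z,\tilde z]. \tag{A3}$$

For the second term we use

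$$G^0-G=G(VG^0V-V)G,\qquad VG^0V=m\left(|0\rangle\langle0|+|1\rangle\langle1|\right),$$

at the points $i\omega$, together with $e^{-i\mathsf Ht}G(i\omega)=\oint\frac{dz}{2\pi i}\frac{e^{-izt}}{i\omega-z}G(z)$. Its contribution is

$$-\frac2{\beta_r}\sum_\omega\frac{m(i\omega)(1+m\tilde m)-m-\tilde m}{(i\omega-z)(i\omega-\tilde z)}=(1+m\tilde m)L_r[z,\tilde z]-(m+\tilde m)g_r[z,\tilde z]. \tag{A4}$$

Adding Eqs. (A3) and (A4), and using $2(gm)[z,\tilde z]=(g+\tilde g)m[z,\tilde z]+(m+\tilde m)g[z,\tilde z]$, gives Eq. (6).

**The current.** The functions $m$ and $g_\alpha$ are odd, while $\lambda$ and $L_\alpha$ are even. Under $(z,\tilde z)\to(-\tilde z,-z)$, the factor $e^{-i(z-\tilde z)t}G_{n1}\tilde G_{n1}$ is invariant and $R$ changes sign.

In $\Delta_{n,n+2}$ we may therefore replace the factor $-\tilde\lambda$ by $(\lambda-\tilde\lambda)/2=(\tilde z\tilde m-zm)/2h$. Equation (4) becomes

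$$J_E=\frac i8\oint\!\!\oint\frac{dz\,d\tilde z}{(2\pi i)^2}e^{-i(z-\tilde z)t}(\lambda\tilde\lambda)^x\,G_{11}\tilde G_{11}\Big(\frac1{\lambda\tilde\lambda}+\frac1{m\tilde m}\Big)(\tilde z\tilde m-zm)\,R. \tag{A5}$$

## Appendix B. Uniform steepest descent at the edge

The positive constants $C,c$ depend only on $X_0$ and the range of $h$. The symbol $\asymp$ denotes a two-sided bound with such constants.

It suffices to treat $h\ne1$ and $0<\beta_{l,r}<\infty$. Indeed, at fixed $t$, the entries of Eq. (3) are continuous in $h$ for finite $\beta_{l,r}$, and continuous in $\beta_{l,r}\in[0,\infty]$. The functions $\mathcal F$ and $\mathsf K$ are continuous in $\mu\ge0$ and $b_{l,r}\in[0,\infty]$ by dominated convergence, because on $\gamma$

$$\left|\psi(\tfrac12\pm ib\zeta/2\pi)-\ln(1+b)\right|\le C(1+|\ln|\zeta||).$$

A uniform estimate therefore extends to the excluded values.

### 1. The contour

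In the first quadrant write $\lambda=e^{ik}$ and

$$u=\frac12\Big(z-\frac{\varepsilon_s^2}z\Big)=v\sin\phi,\qquad z=u+\sqrt{u^2+\varepsilon_s^2},\qquad q=\frac{dz}{du}=\frac z{\sqrt{u^2+\varepsilon_s^2}}.$$

Equation (A1) implies the exact identity $(dz/dk)^2=v^2-u^2$. It follows that

$$\frac{dk}{d\phi}=q,\qquad m=\frac12\Big(z+\frac{1-h^2}z\Big)-iv\cos\phi,\qquad G_{11}=\frac1{2iv\cos\phi}. \tag{B1}$$

Put $\phi=p/2\ell$, $z=\Omega\zeta$ and $\Phi=xk-tz$. Then

$$\frac{d\zeta}{dp}=\frac q2\cos\phi,\qquad\frac{d\Phi}{dp}=\frac q2\left[X+8\ell^2(1-\cos\phi)\right]. \tag{B2}$$

At $p=0$ we have $z=\varepsilon_s$ and $k=k_s=\arctan(\sqrt\mu/\ell)$. There $\Phi$ takes the real value

$$\Phi_s=8\ell^3(k_s-\tan k_s)+\ell Xk_s. \tag{B3}$$

Define an outer arm $p=\rho e^{i\pi/6}$ and an inner arm $p=\rho e^{5\pi i/6}$, with $0\le\rho\le2\pi\ell/\sqrt3$. They start at the tip $z=\varepsilon_s$ and end on the positive real axis, on opposite sides of the band.

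These arms and their reflections in both axes form our contour. The deformation to the tips $\pm\varepsilon_s$ is allowed because the only singularity there is the integrable factor $1/(z-\tilde z)$.

On the outer arm let $\vartheta_1=\arg\sin\phi$ and $\vartheta_2=\arg\sin(\phi/2)$. Since $\tan\arg\sin(a+ia')=\tanh a'/\tan a$ and $\arg\cos(\phi/2)\le0$,

$$0\le\vartheta_1\le\vartheta_2\le\pi/6.$$

The inner arm is the image of the outer one under $z\to\varepsilon_s^2/\bar z$. On both arms $0\le\arg z\le\pi/6$, so that $|q|\asymp(1+\varepsilon_s^2/|z|^2)^{-1}$. The definitions then give:

| | outer arm | inner arm |
|---|---|---|
| $\lvert\zeta\rvert\asymp$ | $\rho+\sqrt\mu$ | $\mu/(\rho+\sqrt\mu)$ |
| $\lvert q\rvert\asymp$ | $1$ | $\mu/(\rho+\sqrt\mu)^2$ |
| $\arg q\in$ | $[0,\vartheta_1]$ | $[0,2\vartheta_1]$ |
| $\arg(1-\cos\phi)=$ | $2\vartheta_2$ | $-2\vartheta_2$ |

The argument of $q(1-\cos\phi)\,dp/d\rho$ thus lies in $[\pi/6,5\pi/6]$ along both arms. By Eq. (B2),

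$$\frac d{d\rho}\operatorname{Im}\Phi\ge(c\rho^2-C)|q|.$$

Let $s=\int_0^\rho|q|\,d\rho\le C\rho$. Since $|q|$ is comparable to a non-increasing function, integration gives

$$|\lambda^xe^{-izt}|\le Ce^{-c(s^3+\rho^3|q|)}. \tag{B4}$$

This holds on all four upper arms. On the lower arms there is an additional factor $e^{-2t|\operatorname{Im}z|}$. For $\tilde z$ the roles of the two half-planes are exchanged.

### 2. Bounds on the integrand

Let $\tau(z)=|z|+\varepsilon_s^2/|z|$. On the contour,

$$\tau\le C,\qquad|\cos\phi|\asymp1,\qquad c\rho|q|\le|\zeta|\le C\Lambda(1+s).$$

By Eqs. (A1) and (B1), the functions $m^{\pm1}$, $\lambda^{\pm1}$ and $G_{11}$ are bounded there. Also $|g_\alpha(z)|\le C\min(1,\beta_\alpha|z|)\le C\eta(1+s)$.

For $\operatorname{Im}z>0$ we have $\operatorname{Im}m<0$, and so $|m-i|\ge|m|$. Equation (A1) then gives

$$|m(z)+i|\le\tau(z). \tag{B5}$$

*Junction terms.* For $\omega>0$ set $\hat m=i\,m(i\omega)$, so that $0<\hat m\le1/\omega$. Pairing $\pm\omega$ gives

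$$L_\alpha[z,\tilde z]=-\frac4{\beta_\alpha}\sum_{\omega>0}\frac{\omega\hat m\,(z+\tilde z)}{(\omega^2+z^2)(\omega^2+\tilde z^2)}. \tag{B6}$$

By Eq. (B5) and $\tau\le C$, we have $\omega\hat m\le2\omega+\varepsilon_s^2\le C(\omega+\min(|z|,|\tilde z|))$. On the contour $|i\omega\pm z|\ge(\omega+|z|)/2$. Therefore, with $r=\sqrt{|z\tilde z|}$,

$$|L_\alpha[z,\tilde z]|+|g_\alpha[z,\tilde z]|\le\frac C{\beta_\alpha}\sum_{\omega>0}\frac1{(\omega+|z|)(\omega+|\tilde z|)}\le C\,\frac{\tanh(\beta_\alpha r/2)}r. \tag{B7}$$

*Transport term.* We first show that $z$ is at a distance at least $c\,\Omega\rho|q|$ from the bands. By symmetry take $\operatorname{Re}z>0$, and let $E$ lie in a band. If $E<|z|/2$, then $|z-E|\ge|z|/2$, which suffices. Otherwise,

$$c|u(z)|\le|u(z)-u(E)|\le|z-E|\,(1+\varepsilon_s^2/|z|^2).$$

The first inequality holds because $u(z)/v$ runs over fixed arcs that meet $[-1,1]$ only at $0$, and transversally. Since $|u|\asymp\Omega\rho$, the claim follows.

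The description of $\nu$ in Appendix A and $\varepsilon_s^2\le C|z|$ now give $\int d\nu/|z-E|^2\le C/(\Omega\rho|q|)$. We bound $m[z,\tilde z]$ by the Cauchy–Schwarz inequality and add Eq. (B7):

$$\Omega|R|\le C\eta\,\frac{(1+s)(1+\tilde s)}{\sqrt{\rho|q|\,\tilde\rho|\tilde q|}}. \tag{B8}$$

Finally, $|\tilde z\tilde m-zm|\le C\Omega\Lambda(1+s)(1+\tilde s)$. In the variables $\rho,\tilde\rho$, the integrand of $J_E/(\Omega^2\Lambda\eta)$ is thus bounded by $CW(\rho)W(\tilde\rho)$, where

$$W=\sqrt{|q|/\rho}\;e^{-c\rho^3|q|}\le\frac C{\sqrt\rho\,(1+\rho)}. \tag{B9}$$

The last inequality is immediate on the outer arm. On the inner arm, use $|q|\le C(1+\rho)^{-2}$ if $\mu\le1$, and $|q|\ge c(1+\rho)^{-2}$ if $\mu\ge1$. This majorant is integrable and independent of all parameters.

### 3. The scaling function on the same contour

Let $R_0$ be given by Eqs. (6) and (B6) with the replacements

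$$(z,\tilde z,\beta_\alpha,m,\tilde m,\hat m)\to(\zeta,\tilde\zeta,b_\alpha,-i,i,1).$$

With $y=b_\alpha\zeta/2\pi$, the series for $\psi$ identifies Eq. (B6) as the divided difference of $-[\psi(\frac12+iy)+\psi(\frac12-iy)]/\pi$. Moreover $i\pi\tanh\pi y=\psi(\frac12+iy)-\psi(\frac12-iy)$. Hence

$$R_0=-\frac2\pi\,\frac{N(\zeta)-N(-\tilde\zeta)}{\zeta-\tilde\zeta}.$$

Using $\int_0^\infty e^{i(\zeta-\tilde\zeta)r}dr=i/(\zeta-\tilde\zeta)$ and the oddness of $S_X$, Eqs. (10) and (17) become

$$\mathcal F=-\frac1{16}\int_\gamma\!\int_{\bar\gamma}\frac{d\zeta\,d\tilde\zeta}{(2\pi)^2}e^{iS_X(\zeta)-iS_X(\tilde\zeta)}(\zeta+\tilde\zeta)R_0, \tag{B10}$$

$$\mathsf K(X,Y)=\frac14\int_\gamma\!\int_{\bar\gamma}\frac{d\zeta\,d\tilde\zeta}{(2\pi)^2}e^{iS_X(\zeta)-iS_Y(\tilde\zeta)}R_0. \tag{B11}$$

Both contours run from left to right.

Deform $\gamma$ into the arms $\zeta=(p+\sqrt{p^2+4\mu})/2$, $0\le\rho<\infty$, and their mirror images, and deform $\bar\gamma$ likewise. No pole of $N$ is crossed. On these arms $S_X'=X+p^2$, which is Eq. (B2) with $\ell=\infty$.

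The table and Eqs. (B4) and (B7) hold unchanged. From $p=\zeta-\mu/\zeta$ we get $\operatorname{Im}\zeta\asymp\rho|q|$, which gives Eq. (B8) for $R_0$. The majorant (B9) therefore applies to $\mathcal F/(\Lambda\eta)$ as well.

### 4. Passage to the limit

Take any sequence of parameters with $t\to\infty$. Extract a subsequence along which $h$, $X$ and $\mu\in[0,\infty]$ converge. It suffices to show that $(J_E/\Omega^2-\mathcal F)/(\Lambda\eta)\to0$ along it. By Eq. (B9), we need only compare the integrands at fixed $\rho,\tilde\rho>0$.

If $\mu\to0$, the inner arms drop out of both integrals because $q\to0$. On all remaining arms $|\operatorname{Im}\zeta|$ has a positive limit, so $t|\operatorname{Im}z|=8\ell^2|\operatorname{Im}\zeta|\to\infty$. Only the upper arms for $z$ and the lower arms for $\tilde z$ survive. Orienting both from left to right turns $(2\pi i)^{-2}$ into $(2\pi)^{-2}$.

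*Finite limit of $\mu$.* In this case $h,v\to1$, and the lattice and scaling arms have the same limit. By Eq. (B3),

$$\Phi_s\to-\tfrac83\mu^{3/2}+X\sqrt\mu=S_X(\sqrt\mu).$$

Integrating Eq. (B2) gives $\Phi\to S_X(\zeta)$.

Equation (B5) gives $m=-i+O(\Omega)$ and $\tilde m=i+O(\Omega)$. Hence $\lambda,\tilde\lambda\to1$ and $G_{11}\tilde G_{11}\to1/4$. It also gives $|\hat m(\Omega\omega)-1|\le\Omega(\omega+\mu/\omega)$. Replacing $\hat m$ by $1$ therefore changes $\Omega L_\alpha[z,\tilde z]$ by

$$O\Big(\frac\Omega{b_\alpha}\sum_{\omega>0}\frac1{1+\omega^2}\Big)=O(\Omega\eta),$$

where $\omega$ now runs over odd multiples of $\pi/b_\alpha$.

Thus $\Omega R=R_0+O(\Omega\eta)$. The functions $R_0/\eta$ are analytic and uniformly bounded near the limiting points, and hence equicontinuous there. The integrands of Eqs. (A5) and (B10) consequently agree up to $o(\eta)$ after division of the former by $\Omega^2$.

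Equation (A2) also gives $i^nG_{n1}e^{-izt}-\frac12e^{iS_{X_n}(\zeta)}\to0$. The same argument applied to Eqs. (5) and (B11) proves Eq. (16).

*The case $\mu\to\infty$.* Near the positive tip, $q\to1$, $\zeta-\sqrt\mu\to\xi\equiv p/2$, and $\Phi-\Phi_s\to X\xi+\frac43\xi^3$.

By Eq. (B7), the junction terms of $\Omega R$ are $O(\eta/\sqrt\mu)$. So is the transport term when $z$ and $\tilde z$ lie near opposite tips.

Near the same tip the constant phases cancel. Equation (B1) gives $m-\tilde m\to-2iv$, $m\tilde m\to1$, $\lambda\tilde\lambda\to1$ and $G_{11}\tilde G_{11}\to1/4v^2$. Cauchy's estimate gives $g(z)=\pm g(\varepsilon_s)+o(\eta)$.

Each tip therefore contributes to $J_E/\Omega^2$, up to $o(\Lambda\eta)$,

$$-\frac{\sqrt\mu\,g(\varepsilon_s)}4\int_\gamma\!\int_{\bar\gamma}\frac{d\xi\,d\tilde\xi}{(2\pi)^2}\,\frac{i\,e^{iX(\xi-\tilde\xi)+4i(\xi^3-\tilde\xi^3)/3}}{\xi-\tilde\xi}=-\frac{\sqrt\mu\,g(\varepsilon_s)}4\,\kappa(X).$$

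The factors of $v$ have cancelled, so Eq. (B10) gives the same expression. Both $J_E/\Omega^2$ and $\mathcal F$ equal

$$\sqrt\mu\,\left[f_{b_l}(\sqrt\mu)-f_{b_r}(\sqrt\mu)\right]\kappa(X)+o(\Lambda\eta). \tag{B12}$$

No assumption on $b_{l,r}$ was used in either case. This proves Eq. (11).

## Appendix C. Limits of the scaling function

**Fixed temperatures.** On $\gamma$, since $\psi'(\frac12)=\pi^2/2$,

$$N(\zeta)=N(0)+\frac{i\pi}4(b_r-b_l)\zeta+O\big((b_l^2+b_r^2)|\zeta|^2\big).$$

For bounded $\mu$ this gives

$$\mathcal F=\frac{b_r-b_l}{32}\,\mathcal K_\mu+O(b_l^2+b_r^2), \tag{C1}$$

with $\mathcal K_\mu$ in the integral form of Eq. (13).

The error in Eq. (B12) is uniform in $b_{l,r}$. We may therefore set $b_l=0$, divide by $b_r$ and let $b_r\to0$. Comparison with Eq. (C1) proves the second limit in Eq. (14).

Now use $\Omega^3=8v^2/t$ and $\Omega^2\Lambda\eta=O((1+\mu)/t)$. Equation (12) follows from Eq. (C1) along sequences with bounded $\mu$, and from Eqs. (B12) and (14) along sequences with $\mu\to\infty$.

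The identity $\int_\gamma\partial_\zeta(\zeta^2e^{iS_X})\,d\zeta=0$ reads

$$\mathcal A''''=(X-2\mu)\mathcal A''+2\mathcal A'-\mu^2\mathcal A.$$

With it, the derivative of the bracket in Eq. (13) equals $-\frac32(\mathcal A'^2-\mathcal A\mathcal A'')$. The bracket vanishes as $X\to+\infty$, because Eq. (9) gives $\mathcal A^{(n)}=O(X^{-n-1})$. This proves the closed form. At $\mu=0$ we have $\mathcal A=\mathrm{Ai}$, and hence $\mathcal K_0=K^c$.

**Zero temperature.** For $\mu=0$,

$$\mathcal B''-X\mathcal B=\int_\gamma\frac{d\zeta}{2\pi}\,N\,i\partial_\zeta e^{iS_X},\qquad(\mathcal A'\mathcal B-\mathcal A\mathcal B')'=I'\,(\mathcal B''-X\mathcal B).$$

A fixed finite $\beta_\alpha$ corresponds to $b_\alpha\to0$. There are three cases.

- For $(b_l,b_r)=(\infty,0)$, $N=\ln(-i\zeta)$. Lifting $\gamma$ above the origin and integrating by parts gives $\mathcal B''-X\mathcal B=-I$. Hence $\mathcal A'\mathcal B-\mathcal A\mathcal B'=-I^2/2$.
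- For $(b_l,b_r)=(0,\infty)$, $N=\ln(-i\zeta)+i\pi\operatorname{sgn}\operatorname{Re}\zeta$. The jump at the origin adds $1$ to $\mathcal B''-X\mathcal B$. Hence $\mathcal A'\mathcal B-\mathcal A\mathcal B'=I-I^2/2$.
- For $b_l=b_r=\infty$, the two results add.

Since $\Omega^2=4t^{-2/3}$ at $h=1$, Eq. (15) follows.

## Appendix D. Energy statistics

Let $\chi$ also denote the diagonal matrix $\chi(X_n)$. Put

$$\mathsf Q=\frac\ell2(\chi\mathsf H+\mathsf H\chi),\qquad\mathsf U=e^{i\theta\mathsf Q},\qquad\mathsf f=f_{\beta_r}(\mathsf H),\qquad D=1+\mathsf f(\mathsf U-1).$$

For a Gaussian state of the form (3), the trace formula for quadratic Majorana operators [15] states that $\langle e^{i\theta Q}\rangle^2=\det[1+\frac12(1-\Gamma)(\mathsf U-1)]$. If $D$ is invertible, the left-hand side of Eq. (18) therefore equals

$$\det\left[1-\tfrac12T\Delta\right],\qquad T=(\mathsf U-1)D^{-1}=[1+(\mathsf U-1)\mathsf f]^{-1}(\mathsf U-1). \tag{D1}$$

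The two forms of $T$ show that only the restriction of $\Delta$ to $\mathcal I$ enters.

**Uniform invertibility.** Constants may now depend on $\chi$. We have $DD^\dagger=1+\mathsf B+\mathsf B^\dagger$, where

$$\mathsf B=\mathsf f(\mathsf U-1)(1-\mathsf f),\qquad\|\mathsf B\|\le|\theta|\left(\|[\mathsf f,\mathsf Q]\|+\|\mathsf Q\,\mathsf f(1-\mathsf f)\|\right).$$

For any real Lipschitz function $F$,

$$\|[F(\mathsf H),\chi]\|\le C\operatorname{Lip}(F)/\ell.$$

To see this, Fourier transform $\chi$. Conjugation by $e^{i\xi X_n}$ changes the $2\times2$ Bloch matrix of $\mathsf H$ by $O(|\xi|/\ell)$, and $F$ is Lipschitz on Hermitian matrices in the Hilbert–Schmidt norm.

In particular $\mathsf Q=\ell\chi\mathsf H+O(1)$ in norm. Next, $[\mathsf f,\chi\mathsf H]=[\mathsf f\mathsf H,\chi]-\mathsf f[\mathsf H,\chi]$, and $Ef_\beta(E)$ is Lipschitz uniformly in $\beta$. Also $\ell\|\mathsf H\mathsf f(1-\mathsf f)\|\le1/b_r$. Together these give

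$$\|\mathsf B\|\le C|\theta|(1+1/b_r).$$

Choose $\theta_0$ so that $\|\mathsf B\|\le1/4$. Since $D-1$ has finite rank, $D$ is then invertible, with $\|D^{-1}\|\le\sqrt2$.

**Convergence.** Embed a lattice vector $(y_n)$ isometrically in $L^2(\mathbb R;\mathbb C^2)$ as the step function equal to $\sqrt\ell\,(i^{2x-1}y_{2x-1},\,i^{2x}y_{2x})$ on $[X_{2x},X_{2x+2})$. Extend $\mathsf H$, $\mathsf Q$ and $\Delta$ by zero on the orthogonal complement. Let $\Sigma$ exchange the two components.

Since $\ell(h-1)\to0$, Taylor expansion on smooth compactly supported functions gives

$$\ell\mathsf H\to\hat p\,\Sigma,\qquad\mathsf Q\to\tfrac12(\chi\hat p+\hat p\chi)\,\Sigma.$$

These functions form a core for both limits, so the convergence holds in the strong resolvent sense [16]. Consequently $\mathsf U$, $\mathsf U^\dagger$ and $\mathsf f$ converge strongly. This includes $b_r\to\infty$, because $\hat p$ has no eigenvalue at zero.

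The lower bounds on $D$ and $D^\dagger$ pass to the limit. Thus the limit of $D$ is invertible, and $D^{-1}$ and $T$ converge strongly.

Equation (5) writes the restriction of $\Delta$ to $\mathcal I$ as an integral of rank-one operators. Their trace norms obey the majorant (B9), and they converge at fixed $\rho,\tilde\rho$ by Appendix B.4. Hence this restriction tends to $\mathsf K\otimes(1+\Sigma)$ in trace norm.

It follows that $T\Delta$, restricted to $\mathcal I$, converges in trace norm, and so the determinant (D1) converges. Only the sector $\Sigma=1$ contributes, which gives Eq. (18).
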